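\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\lib}{\mathbb L}
\newcommand{\hT}{\widehat T}
\newcommand{\hL}{\widehat{\mathbb L}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\fk}{\mathfrak k}
\newcommand{\dA}{d_{A_\infty}}
\newcommand{\dQ}{d_{\mathbb Q}}

\begin{document}

\title{$A_\infty$-Persistence and Rational Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of a filtration of spaces is remembered by the persistence of its rational $A_\infty$-structure. For filtrations by $r$-connected complexes of dimension at most $n$, the $A_\infty$-interleaving distance is equivalent to the homotopy interleaving distance between the rationalized filtrations, and the best constant in this equivalence has order exactly $n/r$. Thus $A_\infty$-persistence is a bi-Lipschitz complete invariant of persistent rational homotopy type in every dimension, but not uniformly in the dimension. For arbitrary connected filtrations it controls each nilpotent stage of the Lie model, and in particular the rational nilpotent quotients of the fundamental group.
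\end{abstract}

\section*{Introduction}

The barcode of a filtration does not see cup products or Massey products. To capture them, Belch\'{\i} and Murillo \cite{BM} proposed to follow along the filtration the $A_\infty$-coalgebra structure of its homology. Much of the later work has dealt with the invariance and stability of this information. The barcodes of \cite{BM} depend on the choice of the operations $\Delta_n$ \cite{Bel}, and are stable when the lower operations vanish \cite{BS}. Herscovich \cite{Her} used $A_\infty$-structures to refine the bottleneck distance. Ginot and Leray \cite{GL} compared the whole structures by means of an interleaving distance $\dA$, which involves no choices and is always stable.

Stability says that close filtrations have close invariants. The power of an invariant is measured by the converse: if the $A_\infty$-structures are close, how close are the filtrations? In the introduction of \cite{GL} the expectation is expressed that distances of this kind are reasonable approximations of the homotopy interleaving distance of Blumberg and Lesnick \cite{BL}. With rational coefficients, the most one can hope to recover is the homotopy interleaving distance $\dQ$ between the rationalized filtrations. This is the information carried by persistent minimal models \cite{HLM,Zhou}.

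For a single simply connected space the answer is known. The question is already present in \cite[Thm.~1.3]{BM}. After Saleh \cite{Sal} had treated formality, Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} proved that the $A_\infty$-structure determines the rational homotopy type. However, their theorem is about isomorphisms. An interleaving is made of non-invertible $A_\infty$-morphisms, and these need not be induced by maps of spaces, even rationally.

In this paper we settle the rational question, up to an absolute constant. For filtrations $\cK,\cK'$ by $r$-connected complexes of dimension at most $n$, where $n>r\ge1$, we prove
$$
\dA(\cK,\cK')\ \le\ \dQ(\cK,\cK')\ \le\ \bigl(4\lfloor n/r\rfloor-1\bigr)\,\dA(\cK,\cK'),
$$
see Corollary \ref{completo}. So, in bounded dimension, every stable invariant of persistent rational homotopy type is controlled by $A_\infty$-persistence. This follows from Theorem \ref{principal}, which needs no simple connectivity and also applies to fundamental groups.

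The result of \cite{CPRW} might suggest that the two distances are equal, or at least comparable independently of the dimension. Neither is true. If $C(n,r)$ is the best constant in the second inequality, then
$$
\frac{n}{96\,r}-1\ \le\ C(n,r)\ \le\ \frac{4n}{r}-1,
$$
see Theorem \ref{lejos} and Corollary \ref{orden}. Already the Whitehead products cannot be recovered with a better order of accuracy.

The upper bound uses the Poincar\'e--Birkhoff--Witt retraction of an enveloping algebra onto its Lie algebra, an idea taken from \cite{Sal,CPRW}, and a filtered form of the classical mapping cylinder argument of simple homotopy theory. The closest quantitative result is the persistent Whitehead theorem of Lanari and Scoccola \cite{LS}, whose constant is also linear in the dimension. That theorem starts from a map of spaces, whereas here the maps have to be produced. The lower bound rests on an identity in the Heisenberg algebra, combined with the familiar fact from algebraic $K$-theory that commutators can be absorbed by products of unipotent matrices. We do not find the exact value of $C(n,r)$, and we only treat characteristic zero.

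Section 1 fixes the algebraic language and shows how to extract a Lie isomorphism from an $A_\infty$-isomorphism while keeping track of a filtration. Section 2 introduces the two distances and proves the upper bound. Section 3 contains the filtrations which give the lower bound. The facts from rational homotopy theory that we quote are collected in an appendix.

\section{$A_\infty$-coalgebras and their Lie parts}

All coefficients are rational. In this section and the next, $V$ and $W$ are finite dimensional graded vector spaces concentrated in degrees $\ge 0$. We write
$$
\hT(V)=\prod_{k\ge0}T^k(V),\qquad \hL(V)=\prod_{k\ge1}\lib^k(V)\subset\hT(V)
$$
for the complete tensor algebra and the complete free graded Lie algebra. Products are taken degreewise, so the hats can be dropped if $V$ vanishes in degree $0$. Algebra maps and derivations between complete tensor algebras are always continuous, and send generators to series without constant term. Such a map $\phi$ is determined by its components $\phi_k\colon V\to T^k(W)$, $k\ge1$. We call $\phi_1$ its \emph{linear part}.

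An $A_\infty$-coalgebra structure on the suspension $sV$ is a differential $d$ on $\hT(V)$, the component $d_k$ being $\Delta_k$ up to suspensions. An $A_\infty$-morphism is a morphism of the corresponding differential graded algebras \cite[\S1]{BM}. Two morphisms $f,g$ are \emph{homotopic} if $g-f=dH+Hd$ for a continuous map $H$ of degree $1$, with values of positive word length, such that
$$
H(ab)=H(a)g(b)+(-1)^{|a|}f(a)H(b).
$$
Such an $H$ is called an $(f,g)$-derivation. Homotopy is an equivalence relation compatible with composition, and we denote the quotient category by $\mathbf{hA}$. By duality, $\mathbf{hA}$ is equivalent to a full subcategory of the opposite of the homotopy category of augmented differential graded algebras \cite[\S1.3]{LH}. A derivation of $\hT(V)$ is \emph{Lie} if it maps $V$ into $\hL(V)$.

\begin{definition}
A \emph{filtration} of $V$ is an increasing family of graded subspaces $V_t$, $t\in\br$, with $V_t=\bigcap_{t'>t}V_{t'}$, which is $0$ for $t\ll0$ and $V$ for $t\gg0$. The \emph{level} of $v\ne0$ is the least $t$ with $v\in V_t$. If $V$ and $W$ are filtered:
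\begin{itemize}
\item A map $\phi$ has \emph{shift at most $\varepsilon$} if $\phi(V_t)\subset\hT(W_{t+\varepsilon})$ for all $t$. It is \emph{filtered} if it has shift at most $0$.
\item A \emph{filtered Lie model} is a pair $(V,d)$ in which $d$ is a filtered Lie differential on $\hT(V)$.
\item An \emph{elementary enlargement} $V^+$ of $(V,d)$ is obtained by adjoining finitely many pairs of generators $e,e'$ with $de=e'$, the two members of each pair having the same level.
\end{itemize}
\end{definition}

\begin{remark}\label{ampliar}
For a filtered Lie model and $m\ge1$, consider the nilpotent differential graded Lie algebras
$$
\lib^{(m)}(V_t)=\hL(V_t)/\hL^{>m}(V_t).
$$
Elementary enlargements do not change them up to quasi-isomorphism. Indeed, $(V_t,d_1)\to(V^+_t,d_1)$ is a quasi-isomorphism. In characteristic zero the same then holds for each $\lib^k$, and the five lemma applies. If all generators have positive degree, it follows that $\lib(V_t)\to\lib(V_t^+)$ is a quasi-isomorphism too.
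\end{remark}

The following way of moving a morphism along a homotopy is standard. We include the proof because we need the last assertion.

\begin{lemma}\label{mover}
Let $f\colon(\hT(V),d)\to(\hT(W),d)$ be a morphism and let $h\colon V\to\hT^{\ge1}(W)$ be linear of degree $1$. There is a unique morphism $g$ such that $g-f=dH+Hd$, where $H$ is the $(f,g)$-derivation extending $h$. Its linear part is $g_1=f_1+d_1h_1+h_1d_1$. If $f$, $h$ and the differentials are filtered, so is $g$.
\end{lemma}

\begin{proof}
On generators we need $g(v)=f(v)+dh(v)+H(dv)$. In $H(dv)$ every value of $g$ is multiplied by a value of $h$. Hence this equation defines $g_k$ recursively from $g_1,\dots,g_{k-1}$, and determines a unique algebra map $g$. The assertions on $g_1$ and on filtrations are read off from the recursion.

Put $D=g-f-dH-Hd$ and $E=dg-gd$. Then $E=dD-Dd$, and $D$ vanishes on $1$ and on $V$. For $v\in V$ and any $b$, expanding gives
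$$
D(vb)=f(v)D(b)+(-1)^{|v|}H(v)E(b).
$$
If the image of $D$ lies in $\hT^{\ge j}(W)$, so does that of $E$, and the formula shows that the image of $D$ lies in $\hT^{\ge j+1}(W)$. Therefore $D=0$ and $E=0$.
\end{proof}

In particular, homotopies can be extended. Let $V'\subset V$ satisfy $dV'\subset\hT(V')$, and suppose that the restriction of $f$ to $\hT(V')$ is homotopic to $g'$. Extend the values of the homotopy on $V'$ linearly to $V$ and apply the lemma. By uniqueness, the resulting morphism, which is homotopic to $f$, restricts to $g'$.

We close the section with a quantitative form of the mechanism behind \cite{CPRW}.

\begin{theorem}\label{polar}
Let $V$ be filtered, let $d,d'$ be Lie differentials on $\hT(V)$, and let $\varepsilon\ge0$. Let $\gamma$ be an automorphism of $\hT(V)$ such that $\gamma d=d'\gamma$, $\gamma_1=\mathrm{id}$, and each $\gamma_k$ has shift at most $(k-1)\varepsilon$. Then there is an isomorphism
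$$
\omega\colon(\hL(V),d)\longrightarrow(\hL(V),d')
$$
such that $\omega_k$ and $(\omega^{-1})_k$ have shift at most $(k-1)\varepsilon$ for all $k$.
\end{theorem}

\begin{proof}
Call a continuous linear endomorphism $\phi$ of $\hT(V)$ \emph{controlled} if
$$
\phi\bigl(T^j(V_t)\bigr)\subset\prod_{i\ge0}T^{j+i}(V_{t+i\varepsilon})\qquad\text{for all } j,t.
$$
Controlled maps are closed under linear combinations, composition, and limits with respect to word length. A derivation or an algebra map is controlled if and only if its $k$-th component has shift at most $(k-1)\varepsilon$ for every $k$. In particular, $\gamma$ is controlled.

By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{pbw}
T^{\ge1}(V)=\lib(V)\oplus J,
\end{equation}
where $J$ is spanned by the graded symmetrized products of two or more Lie elements. This decomposition respects word length and is natural in $V$. Hence both projections preserve every $T^k(V_t)$. Moreover, any derivation of $T(V)$ which preserves $\lib(V)$ also preserves $J$. In particular $[\lib(V),J]\subset J$.

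Let $\mathfrak l$ be the space of Lie derivations of $\hT(V)$, and $\mathfrak m$ the space of derivations which map $V$ into the completion $\widehat J$. An element of $\mathfrak l$ preserves $\widehat J$. An element of $\mathfrak m$ maps $\hL(V)$ into $\widehat J$, because $[\lib(V),J]\subset J$. Therefore,
\begin{equation}\label{reductivo}
\mathfrak l\cap\mathfrak m=0,\qquad[\mathfrak m,\mathfrak l]\subset\mathfrak m .
\end{equation}

We claim that $\gamma=e^\lambda e^\mu$, where $\lambda\in\mathfrak l$ and $\mu\in\mathfrak m$ are controlled, of degree $0$, and without linear part. Start from $\lambda=\mu=0$, and suppose that $\gamma$ and $e^\lambda e^\mu$ have the same components of length at most $k$. Both maps are controlled, so $\gamma_{k+1}-(e^\lambda e^\mu)_{k+1}$ has shift at most $k\varepsilon$. Split it according to \eqref{pbw}, and add the two parts to $\lambda_{k+1}$ and $\mu_{k+1}$. The new derivations are still controlled, and the equality now holds up to length $k+1$. The claim follows in the limit.

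The relation $\gamma d=d'\gamma$ becomes $e^\mu d\,e^{-\mu}=e^{-\lambda}d'e^\lambda$, and the right hand side is a Lie derivation. Thus,
$$
e^\mu d\,e^{-\mu}-d=[\mu,d]+\tfrac12[\mu,[\mu,d]]+\cdots\ \in\ \mathfrak l .
$$
Suppose $[\mu,d]\ne0$. Since $\mu$ raises word length, the lowest non zero component of this series is that of $[\mu,d]$. It then belongs both to $\mathfrak l$ and to $\mathfrak m$, contradicting \eqref{reductivo}. Hence $[\mu,d]=0$, and so $e^\lambda d=d'e^\lambda$. Take $\omega=e^\lambda$, whose inverse $e^{-\lambda}$ is also controlled.
\end{proof}

\section{$A_\infty$-interleavings and rational interleavings}

A \emph{filtration} $\cK=\{K_t\}_{t\in\br}$ of a finite pointed complex $K$ will be an increasing family of connected subcomplexes containing the base point, with $K_t=\bigcap_{t'>t}K_{t'}$, which is the base point for $t\ll0$ and $K$ for $t\gg0$. Its \emph{dimension} is that of $K$. It is \emph{$r$-connected} if every $K_t$ is.

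Recall that a \emph{$\delta$-interleaving} between two functors $F,G$ from the poset $\br$ to a category consists of natural morphisms $F_t\to G_{t+\delta}$ and $G_t\to F_{t+\delta}$ whose composites are the structure maps $F_t\to F_{t+2\delta}$ and $G_t\to G_{t+2\delta}$. The \emph{interleaving distance} is the infimum of such $\delta$.

For a finite connected pointed complex $X$, let $\cA(X)\in\mathbf{hA}$ be its reduced homology with the transferred $A_\infty$-coalgebra structure. This object corresponds to the augmented cochain algebra $C^*(X;\bq)$. So it depends functorially on $X$, and up to natural isomorphism it is independent of choices.

\begin{definition}
Let $\cK$ and $\cK'$ be filtrations.
\begin{itemize}
\item $\dA(\cK,\cK')$ is the interleaving distance between the functors $t\mapsto\cA(K_t)$ and $t\mapsto\cA(K'_t)$, with values in $\mathbf{hA}$.
\item If $\cK$ and $\cK'$ are simply connected, $\dQ(\cK,\cK')$ is the homotopy interleaving distance \cite{BL} between their rationalizations. That is, it is the infimum of those $\delta$ for which $t\mapsto(K_t)_\bq$ and $t\mapsto(K'_t)_\bq$ are weakly equivalent to strictly $\delta$-interleaved diagrams of spaces.
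\end{itemize}
\end{definition}

\begin{remark}
The first distance is the pointed form of the one defined in \cite{GL} through the homotopy category of cochain algebras. Base points make no difference in the simply connected case. Indeed, the cochain algebras then have free models generated in degrees $\ge2$, on which all morphisms and homotopies respect augmentations.
\end{remark}

By Proposition \ref{modelos} in the Appendix, every filtration $\cK$ has a \emph{model}. By this we mean a filtered Lie model $(V,d)$ such that $t\mapsto(\hT(V_t),d)$ is isomorphic in $\mathbf{hA}$ to $t\mapsto\cA(K_t)$. Our main result turns an $A_\infty$-interleaving into an actual isomorphism of Lie models.

\begin{theorem}\label{principal}
Let $(V,d)$ and $(W,d)$ be filtered Lie models such that $t\mapsto(\hT(V_t),d)$ and $t\mapsto(\hT(W_t),d)$ are $\delta$-interleaved in $\mathbf{hA}$. Then there are elementary enlargements $V^+,W^+$ and an isomorphism of differential graded Lie algebras
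$$
u\colon(\hL(V^+),d)\stackrel{\cong}{\longrightarrow}(\hL(W^+),d)
$$
such that, for all $k\ge1$, $u_k$ has shift at most $(4k-3)\delta$ and $(u^{-1})_k$ has shift at most $(4k-1)\delta$. If $V$ and $W$ are concentrated in degrees $r,\dots,n-1$, then $V^+$ and $W^+$ are concentrated in degrees $r,\dots,n$.
\end{theorem}

\begin{proof}
We first make one half of the interleaving strict, then make it invertible, and finally take its Lie part.

Let $\phi^t\colon\hT(V_t)\to\hT(W_{t+\delta})$ be the given homotopy classes, and let $t_1<\dots<t_\ell$ be the values at which $V_t$ jumps. The restriction of $\phi^{t_{i+1}}$ to $\hT(V_{t_i})$ is $\phi^{t_i}$ followed by an inclusion. By the extension of homotopies, we may choose representatives of $\phi^{t_1},\dots,\phi^{t_\ell}$, one after the other, each extending the previous one. We obtain a morphism
$$
f\colon(\hT(V),d)\longrightarrow(\hT(W),d)
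$$
of shift at most $\delta$, which represents $\phi^t$ on $\hT(V_t)$ for every $t$.

Until the last paragraph of the proof we translate the filtration of $W$, and write $W_t$ for what was $W_{t+\delta}$. Then $f$ is filtered. Homotopic morphisms have chain homotopic linear parts, so the interleaving gives the following property of the maps induced by $f_1$ in $d_1$-homology:
\begin{equation}\label{casi}
\parbox{0.84\textwidth}{the kernel and the cokernel of $H(V_t)\to H(W_t)$ are annihilated by the structure maps from $t$ to $t+2\delta$.}
\end{equation}

Let $\overline V$ and $sV$ be a copy and a suspended copy of the filtered space $V$. Form the elementary enlargement
$$
W^+=W\oplus\overline V\oplus sV,\qquad d(sv)=\overline v .
$$
Regard $f$ as a morphism to $\hT(W^+)$, and apply Lemma \ref{mover} with $h(v)=sv$. We get a filtered morphism $g\colon\hT(V)\to\hT(W^+)$ with
$$
g_1(v)=f_1(v)+\overline v+s\,d_1v .
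$$
It still satisfies \eqref{casi}. Because of the term $\overline v$, the map $g_1$ is injective and
\begin{equation}\label{estricto}
g_1(V)\cap W_t^+=g_1(V_t)\qquad\text{for all }t.
\end{equation}
Hence the complex $Z=W^+/g_1(V)$ is filtered by the subcomplexes $Z_t=W^+_t/g_1(V_t)$. By \eqref{casi} and the long exact homology sequence, every map $H(Z_t)\to H(Z_{t+4\delta})$ is zero.

We now use the normal form of a filtered complex, which underlies its barcode \cite{Bar}. Since all the bars of $Z$ have length at most $4\delta$, there is a homogeneous basis $\{a_i,b_i\}$ of $Z$, containing a basis of each $Z_t$, such that
$$
d_1b_i=a_i,\qquad \mathrm{level}(a_i)\le\mathrm{level}(b_i)\le\mathrm{level}(a_i)+4\delta .
$$
Lift each $b_i$ to a homogeneous element $\widetilde b_i\in W^+$ of the same level. Define the elementary enlargement
$$
V^+=V\oplus\langle e_i,e_i'\rangle,\qquad de_i=e_i',
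$$
where $e_i$ has the degree and the level of $b_i$. Extend $g$ by $g(e_i)=\widetilde b_i$ and $g(e'_i)=d\widetilde b_i$. This is a filtered morphism $\hT(V^+)\to\hT(W^+)$. Its linear part induces an isomorphism $V^+/V\cong Z$, so $g_1\colon V^+\to W^+$ is bijective. This also proves the assertion on degrees.

Next we check that $g_1^{-1}$ has shift at most $4\delta$. Let $w\in W_t^+$. Its class in $Z$ is a combination of elements $a_i,b_i$ of level at most $t$. It is therefore the class of $g_1(e)$, where $e$ is a combination of elements $e_i',e_i$ of level at most $t+4\delta$. By \eqref{estricto}, $w-g_1(e)\in g_1(V_{t+4\delta})$, as required.

Let $G\colon\hT(V^+)\to\hT(W^+)$ be the isomorphism of algebras induced by the linear map $g_1$. It restricts to an isomorphism of free Lie algebras, so $d'=G^{-1}dG$ is a Lie differential on $\hT(V^+)$. The automorphism $\gamma=G^{-1}g$ satisfies $\gamma d=d'\gamma$ and $\gamma_1=\mathrm{id}$, and all its components have shift at most $4\delta$. Theorem \ref{polar}, with $\varepsilon=4\delta$, provides an isomorphism $\omega\colon(\hL(V^+),d)\to(\hL(V^+),d')$. Put $u=G\omega$. Then $u_k$ has shift at most $4(k-1)\delta$, and $(u^{-1})_k=(\omega^{-1})_k\,g_1^{-1}$ has shift at most $4k\delta$.

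Finally, undoing the translation of the filtration of $W$ adds $\delta$ to the first bound and subtracts $\delta$ from the second.
\end{proof}

\begin{remark}
The second half of the interleaving was only used to obtain \eqref{casi}. So a single $A_\infty$-morphism which induces half of a $\delta$-interleaving in homology is enough.
\end{remark}

\begin{corollary}\label{completo}
If $\cK$ and $\cK'$ are $r$-connected filtrations of dimension at most $n$, with $n>r\ge1$, then
$$
\dA(\cK,\cK')\le\dQ(\cK,\cK')\le\bigl(4\lfloor n/r\rfloor-1\bigr)\,\dA(\cK,\cK').
$$
\end{corollary}

\begin{proof}
The first inequality holds because $C^*(-;\bq)$ is a functor which sends rational equivalences to quasi-isomorphisms.

For the second, take the models of Proposition \ref{modelos}(b), which are generated in degrees $r,\dots,n-1$. Suppose they are $\delta$-interleaved in $\mathbf{hA}$, and apply Theorem \ref{principal}. The generators of the enlargements have degree between $r$ and $n$. As $u$ and $u^{-1}$ preserve degrees, their components of length $k>n/r$ vanish. Hence both have shift at most $\varepsilon=(4\lfloor n/r\rfloor-1)\delta$, and their restrictions form a strict $\varepsilon$-interleaving between $\lib(V_t^+)$ and $\lib(W^+_t)$. By Remark \ref{ampliar}, these diagrams are weakly equivalent to the Quillen models of $\cK$ and $\cK'$. Applying the realization functor gives $\dQ(\cK,\cK')\le\varepsilon$.
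\end{proof}

With no bound on the dimension, and no simple connectivity, each nilpotent stage is still controlled. Write $\Gamma_m$ for the terms of the lower central series, $\Gamma_1$ being the whole group or Lie algebra.

\begin{corollary}
Let $\cK,\cK'$ be any filtrations, with models $V,W$. Let $\delta>\dA(\cK,\cK')$ and $m\ge1$.
\begin{itemize}
\item[(i)] The diagrams $\lib^{(m)}(V_t)$ and $\lib^{(m)}(W_t)$ are weakly equivalent to strictly $(4m-1)\delta$-interleaved ones.
\item[(ii)] The rationalizations of the nilpotent groups $\pi_1(K_t)/\Gamma_{m+1}$ and $\pi_1(K'_t)/\Gamma_{m+1}$ are $(4m-1)\delta$-interleaved.
\item[(iii)] If $\cK,\cK'$ are $r$-connected, $r\ge1$, and $j\le(m+1)r$, then $\pi_j(K_t)\otimes\bq$ and $\pi_j(K'_t)\otimes\bq$ are $(4m-1)\delta$-interleaved.
\end{itemize}
\end{corollary}

\begin{proof}
The maps induced by $u$ and $u^{-1}$ on $\lib^{(m)}$ only involve components of length at most $m$. Together with Remark \ref{ampliar}, this gives (i). For (ii), use the models of Proposition \ref{modelos}(a) and take $H_0$. We have $H_0\lib^{(m)}(V_t)=H_0\hL(V_t)/\Gamma_{m+1}$, which is the Malcev Lie algebra of $\pi_1(K_t)/\Gamma_{m+1}$. For (iii), use the models of Proposition \ref{modelos}(b). Then $\lib^{>m}(V_t)$ vanishes in degrees below $(m+1)r$, so that $H_{j-1}\lib^{(m)}(V_t)=\pi_j(K_t)\otimes\bq$.
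\end{proof}

\section{Filtrations which are $A_\infty$-close and rationally far apart}

In this section we show that the linear growth of the constant in Corollary \ref{completo} cannot be avoided. We build two filtered graded Lie algebras which are far apart, although their enveloping algebras are close, and we realize them by complexes.

Fix $N\ge1$ and $r\ge1$. The degrees listed below are those for $r=1$; in general they are all multiplied by $r$. They are even, so no signs occur. The ingredients are the following.

\begin{itemize}
\item The Lie algebra $\fk$ has basis $p,q,c,x_1,x_2,z,x_0$, of degrees $2,2,4,6,8,12,18$ respectively. Its only non zero bracket is $[p,q]=c$. We put $R=U\fk$.

\item On $S=\bq[q,c,z]$ the elements $q,c,z$ act by multiplication, and $p$ acts as $c\,\partial/\partial q$.

\item With a variable $y$ of degree $-12$, and generators $e_1,e_2$ of degrees $12N+20$ and $12N+26$, we set
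$$
A=\bigl(S[y]/(y^{N+1})\bigr)e_1\oplus\bigl(S[y]/(y^{N+1})\bigr)e_2 .
$$
Elements of $A$ are written $f=f_0+f_1y+\dots+f_Ny^N$ with $f_i\in S^2$. We denote by $A_{\le t}$ the subspace of those of degree at most $t$ in $y$.

\item For $\rho\in\{z,\ z+c^3\}$ we make $A\oplus A\oplus S^2$ into a $\fk$-module. The elements $p,q,c,z$ act on each summand through $S$. The elements $x_i$ annihilate the last two summands, and on the first one they act by
$$
x_0f=(0,f,0),\qquad x_1f=(0,yf,0),\qquad x_2f=(0,0,f_1-\rho f_0).
$$
To make this action homogeneous, the two generators of the second summand are given degrees $|e_i|+18$, and those of the third $|e_i|-4$. We call the module $M$ if $\rho=z$, and $M'$ if $\rho=z+c^3$.

\item For $t\ge0$, let $M_t\subset M$ and $M'_t\subset M'$ be the submodules with underlying space $A_{\le t}\oplus A_{\le t+1}\oplus S^2$, and set
$$
L_t=\fk\ltimes\lib(M_t),\qquad L'_t=\fk\ltimes\lib(M'_t).
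$$
For $t<0$, set $L_t=L'_t=0$. For $t\ge N$ these Lie algebras are constant, and we denote them by $L$ and $L'$.
\end{itemize}

\begin{theorem}\label{lejos}
The graded algebras $UL_t$ and $UL'_t$ are $4$-interleaved, whereas the graded Lie algebras $L_t$ and $L'_t$ are not $\varepsilon$-interleaved for any $\varepsilon\le N/2$. Moreover, $L_t$ and $L'_t$, with zero differential, are Quillen models of $r$-connected filtrations $\cK,\cK'$ of dimension at most $r(12N+84)$, for which
$$
0<\dA(\cK,\cK')\le4,\qquad \dQ(\cK,\cK')\ge N/2 .
$$
\end{theorem}

\begin{proof}
\emph{The enveloping algebras are close.} The algebra $UL=\bigoplus_jM^{\otimes j}\otimes R$ is generated by $R$ and $M$, subject to the relations $km-mk=k\cdot m$ for $k\in\fk$ and $m\in M$. It is thus the tensor algebra over $R$ of the bimodule $M\otimes R$, in which
$$
k(m\otimes b)=k\cdot m\otimes b+m\otimes kb,\qquad(m\otimes b)k=m\otimes bk .
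$$
The same holds for $L'$, $L_t$ and $L'_t$, for $t\ge0$. Let $\theta$ be the automorphism of $R$ which sends $z$ to $z+c^3$ and fixes the other six generators. It suffices to find a bijection $\Theta\colon M\otimes R\to M'\otimes R$, linear of degree $0$, such that
\begin{equation}\label{semilineal}
\Theta(k\xi)=\theta(k)\Theta(\xi),\qquad\Theta(\xi k)=\Theta(\xi)\theta(k),\qquad k\in\fk,
\end{equation}
and such that $\Theta$ and $\Theta^{-1}$ raise the degree in $y$ by at most $4$. Indeed, $\theta$ and $\Theta$ then define an isomorphism $UL\to UL'$ which maps $UL_t$ into $UL'_{t+4}$, and whose inverse maps $UL'_t$ into $UL_{t+4}$.

Consider on $S\otimes R$ the operators $p_1,q_1,c_1,z_1$ given by the action on $S$, and $p_2,q_2,c_2,z_2$ given by left multiplication on $R$. Put
$$
P=3(c_2p_1-c_1p_2),\qquad Q=c_2q_1-c_1q_2 .
$$
Both commute with $p_1+p_2$, $q_1+q_2$, $c_1$, $c_2$, $z_1$, $z_2$, and with all right multiplications. The key identity is
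\begin{equation}\label{clave}
PQ-QP=3c_1c_2(c_1+c_2)=(c_1+c_2)^3-c_1^3-c_2^3 .
\end{equation}
Denote this operator by $\tau$. Thus $c^3$ fails to be primitive only by a commutator of bimodule endomorphisms. The matrices
$$
E_1=\begin{pmatrix}PQ&-PQP\\ Q&-QP\end{pmatrix},\qquad
E_2=\begin{pmatrix}-QP&-QPQ\\ P&PQ\end{pmatrix},
$$
$$
E_3=\begin{pmatrix}0&PQP+QPQ\\0&0\end{pmatrix},\qquad
E_4=\begin{pmatrix}0&0\\-P-Q&0\end{pmatrix}
$$
have square zero, and their sum is $\tau$ times the identity. Therefore
$$
\Psi=(1-yE_1)(1-yE_2)(1-yE_3)(1-yE_4)
$$
is an automorphism of $A\otimes R$, with inverse $(1+yE_4)\cdots(1+yE_1)$, and
$$
\Psi\equiv1-\tau y\pmod{y^2}.
$$
It has degree $0$, because $|P|=|Q|=|e_2|-|e_1|=-|y|/2$.

Now $S\otimes R$ is a space of polynomials in $z_1$ and $z_2$. Let $\Sigma$ be its automorphism given by the substitution
$$
z_1\mapsto z_1+c_1^3+\tau,\qquad z_2\mapsto z_2+c_2^3 .
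$$
It commutes with $p_1,q_1,c_1$, and with left and right multiplication on $R$ by $p,q,c$ and the $x_i$. By \eqref{clave}, it sends $z_1+z_2$ to $z_1+z_2+(c_1+c_2)^3$. Let $\Sigma$ act coefficientwise on $A\otimes R$ and $S^2\otimes R$, and define
$$
\Theta=\Psi\Sigma\oplus\Psi\Sigma\oplus\Sigma .
$$
The commutation rules above give \eqref{semilineal} for all right multiplications, and for left multiplication by $p,q,c,z$. As $x_i$ is central in $R$, it remains to see that $\Theta$ commutes with $x_i\otimes1$. For $i=0,1$ this holds because $\Psi\Sigma$ commutes with $y$. For $i=2$, and $f\in A\otimes R$ in the first summand, we have
$$
\begin{aligned}
\Sigma(f_1-z_1f_0)&=(\Sigma f)_1-(z_1+c_1^3+\tau)(\Sigma f)_0\\
&=(\Psi\Sigma f)_1-(z_1+c_1^3)(\Psi\Sigma f)_0,
\end{aligned}
$$
which is the required equality. Finally, $\Sigma^{\pm1}$ preserve the degree in $y$, and $\Psi^{\pm1}$ raise it by at most $4$.

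\medskip
\emph{The Lie algebras are far apart.} Suppose that $L_t$ and $L'_t$ are $\varepsilon$-interleaved with $2\varepsilon\le N$. The structure maps are inclusions and are eventually identities. So we get an isomorphism of graded Lie algebras $\varphi\colon L\to L'$ with
$$
\varphi(L_0)\subset L'_\varepsilon,\qquad\varphi^{-1}(L'_0)\subset L_\varepsilon ,
$$
where the subscripts refer to the filtration.

The subalgebra $\fk$ is the part of degree at most $18r$, while $\lib(M)$ and $\lib(M')$ are the parts of degree at least $20r$. Hence $\varphi$ restricts to an automorphism $\alpha$ of $\fk$. On the abelianizations of the free Lie algebras it induces a bijection $\phi\colon M\to M'$ with
$$
\phi(k\cdot m)=\alpha(k)\cdot\phi(m),\qquad\phi(M_0)\subset M'_\varepsilon,\qquad\phi^{-1}(M'_0)\subset M_\varepsilon .
$$
For degree reasons, $\alpha$ multiplies each of $c,z,x_0,x_1,x_2$ by a non zero scalar, and $\alpha(p)=\beta p+\beta'q$. If $\beta'\neq0$, then $\alpha(p)$ acts injectively on $M'$, as one sees from the terms of highest degree in $q$. But $p$ does not act injectively on $M$. So $\alpha(p)$ is a multiple of $p$.

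In both modules, the sum of the images of the $x_i$ is the sum of the last two summands, which the $x_i$ annihilate. Thus $\phi$ induces a bijection $\overline\phi\colon A\to A$ on the quotients, and
$$
\phi(x_if)=\alpha(x_i)\,\overline\phi(f)\qquad\text{for $f$ in the first summand.}
$$
Since $x_1f=x_0(yf)$ and $x_0$ is injective on that summand, $\overline\phi(yf)$ is a fixed non zero multiple of $y\,\overline\phi(f)$. Taking $i=2$, we also find that
\begin{equation}\label{jet}
\overline\phi\text{ maps }\{f:f_1=zf_0\}\text{ into }\{f:f_1=(z+c^3)f_0\}.
\end{equation}

The kernel of $p$ on $A$ is $B^2$, where $B=\bq[c,z,y]/(y^{N+1})$, and $\overline\phi$ restricts to a bijection of it. By the above, this bijection is semilinear with respect to an automorphism $\sigma$ of $B$ which rescales $c$, $z$ and $y$. Hence, on $B^2$,
$$
\overline\phi(f)=X\,\sigma(f),\qquad X=X_0+X_1y+\cdots\in GL_2(B),
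$$
where the $X_i$ are matrices over $\bq[c,z]$.

The columns of $X$ are the $\overline\phi(e_i)$, and those of $\sigma^{-1}(X^{-1})$ are the $\overline\phi^{\,-1}(e_i)$. Since $e_i$ belongs to $M_0$ and to $M'_0$, both $X$ and $X^{-1}$ are represented by matrices over $\bq[c,z,y]$ of degree at most $\varepsilon$ in $y$. The product of these representatives is the identity modulo $y^{N+1}$, and has degree at most $2\varepsilon\le N$. So it is the identity. The determinant of the representative of $X$ is then a unit of $\bq[c,z,y]$, that is, a constant. Its coefficient of $y$ vanishes, which means that
$$
\operatorname{tr}(X_0^{-1}X_1)=0 .
$$
On the other hand, write $\sigma(zy)=\kappa zy$ with $\kappa\in\bq$, and apply \eqref{jet} to $f=(1+zy)e_i$ for $i=1,2$. This gives $X_1+\kappa zX_0=(z+c^3)X_0$, so that
$$
\operatorname{tr}(X_0^{-1}X_1)=2\bigl((1-\kappa)z+c^3\bigr)\ne0 .
$$
This is a contradiction.

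\medskip
\emph{Realization.} We bound the Chevalley--Eilenberg homology of $L_t$, graded by total degree; the argument for $L'_t$ is the same. The homology of $\lib(M_t)$ is $\bq\oplus sM_t$. By the Hochschild--Serre spectral sequence, $H_*(L_t)$ is a subquotient of
$$
H_*(\fk)\oplus H_*(\fk;sM_t).
$$
The first summand is finite dimensional and vanishes above degree $52r+7$. For the second, let the $x_i$ act trivially on $S$. Then $S$ is induced from the trivial module over the abelian subalgebra $\langle p,x_0,x_1,x_2\rangle$. By Shapiro's lemma, $H_*(\fk;S)$ is an exterior algebra on four generators, with top degree $34r+4$. The module $M_t$ is a finite iterated extension of copies of $S$, generated in degrees at most $r(12N+44)$. Therefore $H_*(L_t)$ is finite dimensional and vanishes above degree $r(12N+78)+5$, which is less than $r(12N+84)$.

Proposition \ref{modelos}(c) now provides the filtrations $\cK$ and $\cK'$. By fact (2) of the Appendix, the interleaving of the enveloping algebras gives $\dA(\cK,\cK')\le4$. The rational homotopy Lie algebras of $K_t$ and $K'_t$ are $L_t$ and $L'_t$. A homotopy interleaving of the rationalized filtrations induces an interleaving of these, so $\dQ(\cK,\cK')\ge N/2$. Finally, $\dA(\cK,\cK')>0$ by Corollary \ref{completo}.
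\end{proof}

\begin{corollary}\label{orden}
For $n>r\ge1$, let $C(n,r)$ be the least constant such that $\dQ\le C(n,r)\,\dA$ on $r$-connected filtrations of dimension at most $n$. Then
$$
\frac{n}{96\,r}-1\le C(n,r)\le\frac{4n}{r}-1 .
$$
Moreover, there are sequences of simply connected filtrations with $\dA(\cK_i,\cK_i')\to0$ and $\dQ(\cK_i,\cK_i')\ge1$.
\end{corollary}

\begin{proof}
The upper bound is Corollary \ref{completo}. The lower bound is trivial if $n<96r$. Otherwise, Theorem \ref{lejos} with $N=\lfloor(n/r-84)/12\rfloor\ge1$ gives $C(n,r)\ge N/8\ge n/(96r)-1$. For the last assertion, multiply all levels in Theorem \ref{lejos} by $2/N$ and let $N$ grow.
\end{proof}

\begin{remark}
The same bounds hold if $\dQ$ is replaced by the interleaving distance between Sullivan models in the homotopy category \cite{Zhou}, or equivalently by the rational $E_\infty$-distance of \cite{GL}. Indeed, that distance lies between $\dA$ and $\dQ$, and it dominates the interleaving distance between the homotopy Lie algebras, which is what we bounded from below.
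\end{remark}

\section{Appendix: Lie models of filtrations}

We use the following standard facts, for which see \cite{Qui,Tan,FHT} and, for the naturality in (2), also \cite{Maj}.

\begin{itemize}
\item[(1)] Quillen's functor $\lambda$ takes a pointed simply connected space $X$ to a differential graded Lie algebra in positive degrees. Its homology is naturally the Lie algebra $\pi_*(\Omega X)\otimes\bq$, and its Chevalley--Eilenberg homology is naturally $H_*(X;\bq)$. There is a realization functor in the opposite direction, which takes quasi-isomorphisms to weak equivalences. The realization of $\lambda X$ is naturally weakly equivalent to $X_\bq$. A \emph{Quillen model} of $X$, or of a diagram of spaces, is anything weakly equivalent to its image under $\lambda$.

\item[(2)] The enveloping algebra functor $U$ preserves quasi-isomorphisms, and $U\lambda X$ is naturally weakly equivalent to $C_*(\Omega X;\bq)$, hence to the cobar construction on the chains of $X$. Consequently, if $(\lib(V),d)$ is a Quillen model of a finite complex $X$, with $V$ finite dimensional and in positive degrees, then $(T(V),d)$ represents $\cA(X)$, compatibly with maps. Morphisms in $\mathbf{hA}$ between such objects are the morphisms in the homotopy category of chain algebras.

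\item[(3)] Let $L\to L'$ be a morphism of differential graded Lie algebras in positive degrees. Any quasi-isomorphism $(\lib(V),d)\to L$ extends to a quasi-isomorphism $(\lib(V\oplus Y),d)\to L'$, where $(\lib(V),d)$ is a subalgebra, $d_1Y\subset V$, and $sY$ is isomorphic to the relative Chevalley--Eilenberg homology of $L\to L'$.

\item[(4)] Let $(\lib(V),d)$ be a Quillen model of $X$, and let $\Phi$ be a cycle representing the class of a map $S^j\to X$. Then the inclusion of $X$ in the mapping cone of this map is modelled by $(\lib(V),d)\to(\lib(V\oplus\bq v),d)$ with $dv=\Phi$ \cite[III.3]{Tan}.
\end{itemize}

A filtration of a finite CW-complex is equivalent to one of a finite simplicial complex of the same dimension, so we may pass freely between the two.

\begin{proposition}\label{modelos}
\begin{itemize}
\item[(a)] Every filtration $\cK$ has a model $(V,d)$ for which $H_0\hL(V_t)$ is the Malcev Lie algebra of $\pi_1(K_t)$, naturally in $t$.

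\item[(b)] An $r$-connected filtration of dimension at most $n$, with $r\ge1$, has a model $(V,d)$ concentrated in degrees $r,\dots,n-1$, together with quasi-isomorphisms $(\lib(V_t),d)\to\lambda K_t$ natural in $t$.

\item[(c)] Let $L_t$ be a diagram of graded Lie algebras concentrated in degrees $\ge r\ge1$, which is zero for $t<0$, constant on each interval $[i,i+1)$ with $i$ an integer, and eventually constant. Suppose that each $H_*(L_t)$ is finite dimensional and vanishes in degrees $\ge n$. Then $L_t$ is a Quillen model of an $r$-connected filtration of dimension at most $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose increasing spanning trees of the $K_t$ and collapse them. This replaces $\cK$ by an increasing family of finite simplicial sets with a single vertex. Let $V_t$ be the desuspension of their reduced normalized chains. Transfer from polynomial forms along Dupont's contraction gives a natural $C_\infty$-structure on normalized cochains \cite{CG}. As an $A_\infty$-algebra it is naturally equivalent to the algebra of polynomial forms, and hence to the singular cochain algebra \cite[\S10]{FHT}. Its dual is a Lie differential on $\hT(V_t)$, natural in $t$. This is the Lie model studied in \cite{BFMT}, where its $H_0$ is identified with the Malcev Lie algebra of the fundamental group.

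(b) Apply (3) successively to the finitely many inclusions $K_s\subset K_t$ between consecutive terms. The groups $H_j(K_t,K_s;\bq)$ vanish unless $r+1\le j\le n$, which gives the range of degrees. By (2), the result is a model of $\cK$.

(c) Again by (3), there are natural quasi-isomorphisms $(\lib(V_t),d)\to L_t$, with $V$ finite dimensional and concentrated in degrees $r,\dots,n-1$. Order a homogeneous basis of $V$ adapted to the filtration, first by level and then by degree. The differential of each generator then involves only earlier ones. We attach one cell for each generator $v$, in this order. After multiplying $v$ by a non zero integer, the class of $dv$ is that of a cellular map from a sphere to the complex built so far. Attach a cell of dimension $|v|+1$ along this map, and give it the level of $v$. By (4), the resulting filtration has Quillen model $(\lib(V_t),d)$.
\end{proof}

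\end{document}
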